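\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sing}{{\operatorname{sing}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}

\title[Projections of smooth hypersurfaces and polynomials]{The monodromy groups of projections of smooth hypersurfaces of dimension at least three}
\author{Claude}
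\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\{F=0\}$ be a smooth complex projective hypersurface of dimension at least $3$, and let $P$ be any point. We prove that the projection of $X$ from $P$ has the same monodromy group as the one-variable polynomial $z\mapsto F(x+zP)$, for general $x$. Hence the monodromy groups of these projections are exactly the monodromy groups of polynomials. In particular they always contain a full cycle, and we obtain the complete list of the primitive ones. If $X$ has even degree different from $6$, $8$ and $10$, a point outside $X$ is non--uniform if and only if the projection from it is decomposable.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which permutation groups are monodromy groups of projections of smooth hypersurfaces. Let $X\subset\bP^{n+1}$ be an irreducible hypersurface of degree $d\geq 3$ and let $P\notin X^\sing$. The projection $\pi_P\colon X\dashrightarrow\bP^n$ has degree $m=d$ if $P\notin X$ and $m=d-1$ if $P\in X$. Its monodromy group $M(\pi_P)$ is a transitive subgroup of $S_m$, and $P$ is called \emph{uniform} when $M(\pi_P)=S_m$.

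Non--uniform points are known to be rare. Pirola and Schlesinger \cite{PS} showed that a plane curve has finitely many of them. Finiteness was extended to smooth surfaces in \cite{CMS}, and to smooth hypersurfaces of any dimension by Cifani, Cuzzucoli and Moschetti \cite{CCM}; see \cite{CM} for the points of $X$. A general hypersurface has none \cite{Cuk,Cif}.

Much less is known about the group at a non--uniform point. Plane curves of small degree are treated in \cite{MY,Miu}. In arbitrary degree, the available results assume that $\pi_P$ has automorphisms: at a Galois point of a normal hypersurface the group is cyclic \cite{Yos,FT}, and for $d\geq 4$ the automorphisms of $\pi_P$ are linear \cite{MT}. Our starting point is the problem, raised in \cite{CCM}, of characterising the non--uniform points. We compare $\pi_P$ with a much simpler covering.

\begin{defn}
Choose coordinates $(z:x)=(z:x_0:\dots:x_n)$ with $P=(1:0:\dots:0)$, and let $F(z,x)$ be an equation of $X$. For $x\in\bC^{n+1}$, the \emph{polynomial of $X$ at $P$} is the map
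$$f_x\colon\bC\to\bC,\qquad f_x(z)=F(z,x).$$
\end{defn}

For general $x$ it has degree $m$. The group $M(\pi_P)$ permutes the solutions of $F(z,x)=t$ when $t=0$ is fixed and $x$ moves. The group $M(f_x)$ permutes them when $x$ is fixed and $t$ moves. Our main result says that the two groups agree.

\begin{thm}\label{thm:main}
Let $X\subset\bP^{n+1}$ be a smooth hypersurface with $n\geq 3$, and let $P$ be any point of $\bP^{n+1}$. Then
$$M(\pi_P)\cong M(f_x)$$
as permutation groups, for general $x$. In particular $M(\pi_P)$ contains an $m$-cycle. The same holds for singular $X$, provided that $\dim X^\sing\leq n-4$ and $P\notin X^\sing$.
\end{thm}

The statement fails for smooth plane curves, and for normal hypersurfaces of every dimension (Example \ref{ex:curve}). Since every polynomial arises as some $f_x$, the theorem identifies the groups that occur. The explicit lists below then follow from the work of Feit and M\"uller on polynomials.

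\begin{thm}\label{thm:groups}
Fix $n\geq 3$ and $m\geq 3$. A permutation group of degree $m$ is the group $M(\pi_P)$ of a smooth hypersurface $X\subset\bP^{n+1}$ at a point $P\notin X$ if and only if it is the monodromy group of a complex polynomial of degree $m$. The same is true for points $P\in X$. The primitive groups that occur are exactly:
\begin{enumerate}
\item $S_m$, and $A_m$ for $m$ odd;
\item the cyclic and the dihedral group, for $m$ prime;
\item the twelve groups in the following table.
\end{enumerate}
$$
\begin{array}{c|cccccc}
m & 6&7&8&9&10&11\\ \hline
 & \PGL_2(5)&\PSL_3(2)&\PGL_2(7)&\PGaL_2(8)&\PGaL_2(9)&\PSL_2(11)\\[8pt]
m & 11&13&15&21&23&31\\ \hline
 & M_{11}&\PSL_3(3)&\PSL_4(2)&\PGaL_3(4)&M_{23}&\PSL_5(2)
\end{array}
$$
For every $P$, each non-abelian composition factor of $M(\pi_P)$ is alternating or one of $\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(11)$, $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_5(2)$, $M_{11}$, $M_{23}$.
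\end{thm}

For instance, the Mathieu group $M_{23}$ occurs, while the alternating group $A_m$ never does when $m$ is even. As a consequence, non--uniform points can be recognised from the equation of $X$. Let $T_d(z,b)$ be the Dickson polynomial, defined by $T_d(u+b/u,b)=u^d+(b/u)^d$.

\begin{prop}\label{prop:equations}
Let $X\subset\bP^{n+1}$ be smooth of degree $d$, with $n\geq3$, and assume that $d$ is not one of the degrees in the table. A point $P\notin X$ is non--uniform if and only if one of the following holds.
\begin{enumerate}
\item $F=G(h(z,x),x)$, where $G$ is a polynomial and $h$ is a form, monic in $z$, with $1<\deg h<d$.
\item $d\geq 5$ is prime and, in suitable coordinates, $F=T_d(z,b(x))+g(x)$ for forms $b$ and $g$ of degrees $2$ and $d$, where $b$ may be zero.
\item $d$ is odd and $\disc_z F$ is a square.
\end{enumerate}
In particular, if $d$ is even and $d\neq 6,8,10$, a point $P\notin X$ is non--uniform if and only if $\pi_P$ factors into two morphisms of degree greater than $1$.
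\end{prop}

Theorem \ref{thm:main} also applies to coverings which are not linear projections.

\begin{prop}\label{prop:linebundle}
Let $Y$ be a smooth irreducible variety and $\varphi\colon Y\to\bP^n$ a finite surjective morphism, with $n\geq 3$. If $Y$ embeds over $\bP^n$ in the total space of a line bundle, then $M(\varphi)$ is the monodromy group of a polynomial.
\end{prop}

The main ingredient is a rigidity property of critical values, Theorem \ref{thm:rigid}. The branch locus of $\pi_P$ consists of the points $x$ for which $0$ is a critical value of $f_x$. We show that, on a smooth threefold, two critical values which vanish along the same component of the branch locus are identically equal. This is false for smooth surfaces (Example \ref{ex:surface}). Since $P$ is arbitrary, the proof has to work without any assumption on the singularities of the branch locus.

\medskip

\textbf{Plan of the paper.} Section \ref{sec:prelim} collects the facts on monodromy, polynomials and the branch locus that we need. Section \ref{sec:rigid} is devoted to the rigidity theorem; its technical tools are Lemma \ref{lem:integral} and Lemma \ref{lem:hodge}. In Section \ref{sec:mono} we prove the results stated above, and we close with examples in dimensions one and two.

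\medskip

\textbf{Notation.} We work over $\bC$. Subscripts $z$ and $x$ on a form denote partial derivatives. We write $F=\ell(x)z^m+(\text{lower terms in } z)$, where $\ell=1$ if $P\notin X$, and $\ell$ is a non-zero linear form if $P\in X$. Numerical equivalence is denoted by $\equiv$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monodromy}
The monodromy group of a generically finite map is the Galois group of the Galois closure of the corresponding field extension \cite[Section I]{Har}. Thus $M(\pi_P)$ is the Galois group of $F$, viewed as a polynomial in $z$ over $\bC(x)$. Let $\widehat M$ be the Galois group of $F-t$ over $\bC(x,t)$. As $F$ is separable, setting $t=0$ gives an inclusion of permutation groups
\begin{equation}\label{eq:incl}
M(\pi_P)\leq\widehat M.
\end{equation}

\begin{lem}\label{lem:hat}
For general $x$ we have $M(f_x)\cong\widehat M$. Moreover, $\widehat M$ is the Galois group of $F-s^d$ over $\bC(x,s)$.
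\end{lem}

\begin{proof}
Let $\Omega$ be the splitting field of $F-t$ over $\bC(x,t)$. Expanding the roots at $t=\infty$ embeds $\Omega$ in $\bC(x)((u))$, where $u^{-m}=t/\ell$. So $\bC(x)$ is algebraically closed in $\Omega$. The Galois covering defined by $\Omega$ therefore stays irreducible when $x$ is given a general value, which is the first claim. For the second, put $t=s^d$. Along $t=0$ the field $\Omega$ is unramified and $\bC(x,s)$ is totally ramified, so they are linearly disjoint over $\bC(x,t)$.
\end{proof}

We will use the following theorem of Zariski, see \cite[Chapter 4]{Dim}.

\begin{thm}\label{thm:zariski}
Let $\Delta\subset\bP^N$ be a reduced hypersurface and let $L$ be a line which meets $\Delta$ transversally at smooth points. Then $\pi_1(L\smallsetminus\Delta)\to\pi_1(\bP^N\smallsetminus\Delta)$ is surjective.
\end{thm}

\subsection{Polynomials}
The monodromy group of a polynomial $f$ of degree $m$ contains an $m$-cycle, given by a loop around infinity. By L\"uroth's theorem it is imprimitive if and only if $f$ is a composition of two polynomials of degree greater than $1$. This holds over any field of characteristic zero, for the Galois group of $f-t$. The primitive case is described by the next result, which depends on the classification of finite simple groups. It is not used in the proof of Theorem \ref{thm:main}.

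\begin{thm}[\cite{Fei,Mul}]\label{thm:muller}
The primitive monodromy groups of complex polynomials of degree $m\geq 3$ are exactly the groups in items (1)--(3) of Theorem \ref{thm:groups}. A polynomial whose group is in item (2) becomes $z^m$ or $T_m(z,1)$ after affine changes of coordinates in the source and in the target.
\end{thm}

\subsection{Branch locus}\label{sub:branch}
In this subsection $X\subset\bP^4$ is a smooth threefold. For an irreducible factor $h$ of $F_z$ we put $R_h=X\cap\{h=0\}$.

\begin{lem}\label{lem:polar}
The surface $R_h$ is irreducible, and every form of degree less than $d$ which vanishes on $R_h$ is divisible by $h$.
\end{lem}

\begin{proof}
Let $R$ be an irreducible component of $R_h$. By the Lefschetz theorem $\cO_X(1)$ generates the Picard group of $X$, and $X$ is projectively normal. So the ideal of $R$ is $(F,h')$ for some form $h'$. Its elements of degree less than $d$ are multiples of $h'$. One of them is $h$, hence $h'$ is proportional to $h$.
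\end{proof}

An irreducible factor of $F_z$ which does not involve $z$ divides $\ell$. Suppose that $h$ does involve $z$. By Lemma \ref{lem:polar}, neither $\ell$, nor $h_z$, nor any other irreducible factor of $F_z$ vanishes identically on $R_h$. So, near a general point of the affine cone over $R_h$, the set $\{F_z=0\}$ is the graph of a holomorphic function $z(x)$. The corresponding critical value $v(x)=F(z(x),x)$ satisfies
\begin{equation}\label{eq:dv}
dv=F_x(z(x),x)\neq 0,
\end{equation}
because $X$ is smooth. Hence the cone over $R_h$ projects onto a dense subset of an irreducible hypersurface of $\bC^4$, which is locally given by $v=0$.

\begin{defn}
The hypersurfaces $B\subset\bC^4$ obtained in this way are the \emph{branch components} of $\pi_P$. A \emph{vanishing critical branch} at $\bar x\in B$ is a holomorphic germ $z(x)$ at $\bar x$ such that $F_z(z(x),x)=0$ identically and $F(z(\bar x),\bar x)=0$.
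\end{defn}

Let $\bar x$ be a general point of $B$. The cone over a proper closed subset of some $R_h$ has dimension at most $2$, so it does not dominate $B$. Therefore the description above applies at every multiple root of $f_{\bar x}$. Each such root lies on exactly one vanishing critical branch, and the critical value of this branch is a local equation of $B$.

\section{Critical values along the branch locus}\label{sec:rigid}

In this section we prove the following result.

\begin{thm}\label{thm:rigid}
Let $X\subset\bP^4$ be a smooth hypersurface and $P$ any point. Let $z_1(x)$ and $z_2(x)$ be vanishing critical branches at a general point of a branch component $B$. Then their critical values $v_i(x)=F(z_i(x),x)$ are identically equal.
\end{thm}

The proof takes place on the surface described by $(z_1:z_2:x)$ as $x$ moves in $B$. If $v_1\neq v_2$, the leading term of $v_1-v_2$ along $B$ is a rational section of a negative line bundle on this surface, so it has many poles. A local computation bounds these poles in terms of the poles of $dz_1$ and $dz_2$. The Hodge index theorem then shows that there are not enough of them.

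\subsection{Two lemmas}
The first lemma is local. Part (a) plays the role that the effectivity of the different plays in subadjunction \cite{Kaw}, but its proof is elementary.

\begin{lem}\label{lem:integral}
Let $A\supset\bC$ be a valuation ring with algebraically closed fraction field $K$. Let $k\geq 2$ and let $\Psi\in A[y_1,y_2,y_3]$ satisfy
$$\Psi=u_1^2+u_2^2+u_3^k,$$
where $u_1,u_2,u_3\in K[[y_1,y_2,y_3]]$ have no constant term. Let $l_i$ be the linear part of $u_i$, and assume that $J=\det(l_1,l_2,l_3)$ is not zero. Then:
\begin{itemize}
\item[(a)] $J\in A$.
\item[(b)] Let $k\geq3$ and let $e\in A^3$ satisfy $l_1(e)=l_2(e)=0$. Then $J^{k-2}\,l_3(e)^2\in A$. If $k=3$, then also $l_3(e)\in A$.
\end{itemize}
\end{lem}

\begin{proof}
An element of $K$ lies in $A$ as soon as one of its positive powers does. We use induction on $k$. For $k=2$, the determinant of the quadratic part of $\Psi$ is $J^2$, so $J\in A$.

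Let $k\geq3$. After a change of basis of $A^3$ we may assume that $l_1$ and $l_2$ do not involve $y_3$. Then $J=\delta\lambda$, where $\delta$ is the determinant of $(l_1,l_2)$ in the variables $y_1,y_2$, and $\lambda$ is the coefficient of $y_3$ in $l_3$. Moreover $l_3(e)\in\lambda A$. The quadratic part of $\Psi$ is $l_1^2+l_2^2$, so $\delta\in A$.

Write $u_i(y_1y_3,y_2y_3,y_3)=y_3u_i'$ and consider
$$\Psi'=y_3^{-2}\,\Psi(y_1y_3,y_2y_3,y_3)=(u_1')^2+(u_2')^2+y_3^{k-2}(u_3')^k .$$
This is again a polynomial with coefficients in $A$. For $i=1,2$ the series $u_i'$ has no constant term, and its linear part is $l_i$ plus a multiple of $y_3$. The series $u_3'$ has constant term $\lambda$.

If $k=3$, the coefficient of $y_3$ in $\Psi'$ is $\lambda^3$, so $\lambda\in A$. If $k\geq4$, the last summand of $\Psi'$ is the $(k-2)$-th power of a series with linear part $\lambda'y_3$, where $(\lambda')^{k-2}=\lambda^k$. Then $\delta\lambda'\in A$ by induction. In both cases $\delta^{k-2}\lambda^k\in A$. This gives (b), and multiplying by $\delta^2$ gives (a).
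\end{proof}

The second lemma is global. It is modelled on the use of Zariski decompositions in vanishing theorems on surfaces \cite{Miy}.

\begin{lem}\label{lem:hodge}
Let $\Sigma$ be a smooth projective surface and $H$ a nef and big divisor on it. Let $\kappa$ and $\rho$ be effective divisors such that $\theta=\kappa+\rho$ is nef. Let $0\leq c\leq b$ be rational numbers, and assume that:
\begin{itemize}
\item[(i)] $\theta\cdot\Gamma=b\,H\cdot\Gamma$ for every component $\Gamma$ of $\rho$;
\item[(ii)] $(b-1)H-\theta$ and $cH-\kappa$ are numerically equivalent to effective $\bQ$-divisors.
\end{itemize}
Then $b\,\rho\cdot H\leq c\,\theta\cdot H$.
\end{lem}

\begin{proof}
We may assume $\rho\neq0$. We first show that the intersection matrix of the components of $\rho$ is negative definite. Its off-diagonal entries are non-negative, so its largest eigenvalue has an eigenvector with non-negative entries. If this eigenvalue were non-negative, the eigenvector would be a non-zero effective and nef real divisor $N$ supported on $\rho$. By (i) and (ii),
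$$0=N\cdot(bH-\theta)\geq N\cdot H\geq 0.$$
Since $N^2\geq0$, the Hodge index theorem would give $N\equiv0$, which is impossible.

Hence there is a $\bQ$-divisor $\sigma$ supported on $\rho$ such that $(\theta+\sigma)\cdot\Gamma=0$ for every component $\Gamma$ of $\rho$. As $\sigma\cdot\Gamma\leq0$ for all these $\Gamma$, the divisor $\sigma$ is effective. So $\theta+\sigma$ is nef, and
$$\theta^2+b\,\sigma\cdot H=(\theta+\sigma)\cdot\theta=(\theta+\sigma)\cdot\kappa\leq c\,\theta\cdot H+c\,\sigma\cdot H .$$
It follows that $\theta^2\leq c\,\theta\cdot H$. Finally, $b\,\rho\cdot H=\rho\cdot\theta\leq\theta^2$.
\end{proof}

\subsection{The surface of pairs}
We keep the notation of Theorem \ref{thm:rigid}. Let $\Sigma_0\subset\bP^5$ be the Zariski closure of the set of points $(z_1(x):z_2(x):x)$, for $x\in B$ near the given point. It is an irreducible surface. On $\Sigma_0$ we regard $z_1$, $z_2$ and the entries of $x$ as homogeneous coordinates.

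\begin{lem}\label{lem:gauss}
On $\Sigma_0$ we have $F_x(z_1,x)=F_x(z_2,x)$, and this vector vanishes nowhere.
\end{lem}

\begin{proof}
Put $\xi_i=F_x(z_i,x)$. Since $F_z(z_i,x)=0$ on $\Sigma_0$ and $X$ is smooth, $\xi_i$ vanishes exactly where $z_i=0$ and $x=0$. This happens at no more than one point. By \eqref{eq:dv} both $\xi_1$ and $\xi_2$ are conormal to $B$, so $\xi_2=\mu\,\xi_1$ for a rational function $\mu$. On the normalisation of $\Sigma_0$ this function is invertible outside a finite set, hence it is a non-zero constant.

Thus $\xi_1$ and $\xi_2$ have the same zeros. At such a zero all the homogeneous coordinates would vanish, so there are none. The hyperplane $z_1=z_2$ meets $\Sigma_0$, and at a point of intersection $\xi_1=\xi_2$. Therefore $\mu=1$.
\end{proof}

Choose a resolution $\Sigma\to\Sigma_0$ and let $H$ be the pull-back of the hyperplane class. For a $\bQ$-divisor $D$ on $\Sigma$ we set
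$$\deg D=\frac{D\cdot H}{H^2}.$$
The vector of Lemma \ref{lem:gauss} defines a surjection
$$\xi\colon\cO_\Sigma^{\oplus4}\longrightarrow\cO_\Sigma((d-1)H).$$

It is convenient to make the critical points non-degenerate. Let $h_i$ be the irreducible factor of $F_z$ which vanishes on the branch $z_i(x)$. If $h_i$ is a simple factor, put $F_i=F$. Otherwise $2\deg h_i<d$, and we put $F_i=F+h_i^2g_i$, where $g_i$ is a general form of degree $d-2\deg h_i$. In both cases $z_i(x)$ is a critical point of $F_i(\,\cdot\,,x)$ with critical value $v_i(x)$. By Section \ref{sub:branch}, the section
$$q_i=\tfrac12(F_i)_{zz}(z_i,x)\in H^0(\Sigma,(d-2)H)$$
is not zero. Along $B$, the differential of $z_i(x)$ is
\begin{equation}\label{eq:zeta}
\zeta_i=-\frac{(F_i)_{zx}(z_i,x)}{2q_i}.
\end{equation}
We view it as a rational linear form on the bundle $\cO_\Sigma^{\oplus4}$.

\begin{defn}
Let $\theta_i$ be the divisor of poles of $\zeta_i$, and let $\kappa_i\leq\theta_i$ be the divisor of poles of its restriction to the subbundle $\ker\xi$. We set $\rho_i=\theta_i-\kappa_i$ and $\theta=\max(\theta_1,\theta_2)$.
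\end{defn}

We choose $\Sigma$ so that the two maps $(1:\zeta_i)\colon\Sigma\dashrightarrow\bP^4$ are morphisms.

\begin{lem}\label{lem:theta}
The divisor $\theta_i$ is nef, and $(d-2)H-\theta_i$ is linearly equivalent to an effective divisor. Every component $\Gamma$ of $\rho_i$ satisfies $\theta_i\cdot\Gamma=(d-1)H\cdot\Gamma$.
\end{lem}

\begin{proof}
Let $\eta$ be the canonical section of $\cO_\Sigma(\theta_i)$. By the choice of $\Sigma$, the section $\eta$ and the entries of $\eta\zeta_i$ have no common zero. So $\theta_i$ is nef. Equation \eqref{eq:zeta} gives $\theta_i\leq\dv(q_i)$.

On $\Gamma$ the section $\eta$ vanishes, so $\eta\zeta_i$ restricts to a surjection $\cO_\Gamma^{\oplus4}\to\cO_\Gamma(\theta_i)$. This surjection is zero on $\ker\xi$, because $\Gamma$ has larger multiplicity in $\theta_i$ than in $\kappa_i$. Hence it induces an isomorphism $\cO_\Gamma((d-1)H)\cong\cO_\Gamma(\theta_i)$.
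\end{proof}

\subsection{The leading term}
From now on we assume by contradiction that $v_1\neq v_2$. Along $B$ we have $v_1=v_2=0$, and $dv_1=dv_2$ by Lemma \ref{lem:gauss}. So
\begin{equation}\label{eq:contact}
v_1-v_2=\alpha\,v_1^k,\qquad k\geq2,
\end{equation}
where $\alpha$ is holomorphic and not identically zero on $B$. By implicit differentiation, the Taylor coefficients of $z_i$ and $v_i$ at the points of $B$ are homogeneous rational functions of $(z_1,z_2,x)$. By \eqref{eq:contact} the same holds for $\alpha$. In particular, since $v_i$ is homogeneous of degree $d$, the restriction of $\alpha$ to $B$ defines a non-zero rational section $a$ of $\cO_\Sigma(-(k-1)dH)$. Put
$$E=\frac1{2k}\dv\big((q_1q_2)^ka^2\big).$$
Then $E\equiv cH$, where
$$c=(d-2)-\frac{(k-1)d}{k}=\frac dk-2.$$

\begin{lem}\label{lem:poles}
We have $E\geq\kappa_1$ and $E\geq\kappa_2$. Moreover:
\begin{align}
\dv(a)+\rho_1+\rho_2&\geq0 &&\text{if } k=2,\label{eq:k2}\\
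\dv(a)+3\theta&\geq0 &&\text{if } k=3,\label{eq:k3}\\
\dv(a)+\tfrac{k-2}{2}\dv(q_1q_2)+2\theta&\geq0 &&\text{if } k\geq4.\label{eq:k4}
\end{align}
\end{lem}

\begin{proof}
We check the inequalities at an arbitrary prime divisor $\Gamma\subset\Sigma$. Let $\cO$ be its local ring, and let $A$ be a valuation ring of the algebraic closure of $\bC(\Sigma)$ lying over $\cO$. We trivialise $H$ by a homogeneous coordinate which does not vanish on $\Gamma$. Then $p=(z_1,z_2,x)$ is a vector in $\cO^6$, and $a$, $q_1$, $q_2$ are elements of $\bC(\Sigma)$. Since $\xi$ is surjective, we can fix $w\in\cO^4$ with $\xi(w)=1$.

Consider the polynomial $\Phi(Z_1,Z_2,x)=F_1(Z_1,x)-F_2(Z_2,x)$. By \eqref{eq:contact},
$$\Phi=Q_1\cdot(Z_1-z_1(x))^2-Q_2\cdot(Z_2-z_2(x))^2+\alpha\,v_1^k,$$
where $Q_i$ takes the value $q_i$ at $p$. We expand this identity at $p$ and extract roots of the invertible series $Q_1$, $-Q_2$ and $\alpha$. This gives $\Phi=u_1^2+u_2^2+u_3^k$, with linear parts
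$$l_1=q_1^{1/2}(dZ_1-\zeta_1),\qquad l_2=(-q_2)^{1/2}(dZ_2-\zeta_2),\qquad l_3=a^{1/k}\xi .$$
So Lemma \ref{lem:integral} applies to $\Psi=\Phi(p+y_1e_1+y_2e_2+y_3e_3)$, for all $e_1,e_2,e_3\in\cO^6$ such that $\det(l_i(e_j))\neq0$.

Take first $e_1=(1,0,0)$, $e_2=(0,1,0)$ and $e_3=(0,0,w)$. The determinant is
$$J=q_1^{1/2}(-q_2)^{1/2}a^{1/k},$$
and its order is the coefficient of $\Gamma$ in $E$. By Lemma \ref{lem:integral}(a) we have $J\in A$. Now replace $e_i$, for $i=1$ or $2$, by $(0,0,w')$, where $w'\in\cO^4$ and $\xi(w')=0$. The determinant becomes $-J\zeta_i(w')$, so this element is in $A$ too. Hence $E\geq\kappa_i$.

\medskip
\textbf{The case $k\geq3$.} We return to the first choice of $e_1,e_2,e_3$. Let $\tau$ be a local equation of $\theta$. The vector
$$e=\tau\,\big(\zeta_1(w)e_1+\zeta_2(w)e_2+e_3\big)$$
has coordinates in $\cO$, and $l_1(e)=l_2(e)=0$, $l_3(e)=a^{1/k}\tau$. By Lemma \ref{lem:integral}(b), the element
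$$J^{k-2}a^{2/k}\tau^2=\pm(-q_1q_2)^{(k-2)/2}\,a\,\tau^2$$
lies in $A$, and so does $a\tau^3$ when $k=3$. This proves \eqref{eq:k3} and \eqref{eq:k4}.

\medskip
\textbf{The case $k=2$.} Differentiating \eqref{eq:contact} and \eqref{eq:dv}, we find along $B$
\begin{gather*}
\Hess v_1-\Hess v_2=2a\,\xi\otimes\xi,\\
\Hess v_i=F_{xx}(z_i,x)+\zeta_i\otimes F_{zx}(z_i,x).
\end{gather*}
Let $\tau_i$ be a local equation of $\rho_i$. We claim that there is $w_i\in\cO^4$ with $\xi(w_i)=\tau_i$ and $\zeta_i(w_i)\in\cO$. Indeed, the pole of $\zeta_i(\tau_iw)$ is bounded by $\kappa_i$. By the definition of $\kappa_i$, this pole can be removed by adding to $\tau_iw$ a vector of $\cO^4$ lying in $\ker\xi$.

The second formula shows that $\Hess v_i(w_i,w')\in\cO$ for every $w'\in\cO^4$. As Hessians are symmetric,
$$2a\,\tau_1\tau_2=\Hess v_1(w_1,w_2)-\Hess v_2(w_2,w_1)\in\cO .$$
This proves \eqref{eq:k2}.
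\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Since $E$ is effective, we have $0\leq c\leq(d-1)/k$. By Lemmas \ref{lem:theta} and \ref{lem:poles}, we can apply Lemma \ref{lem:hodge} to $\theta_i=\kappa_i+\rho_i$ with $b=d-1$. As $\deg\kappa_i\leq c$, we get
$$\deg\rho_i\leq\frac{c}{d-1}\deg\theta_i\leq\frac1k\,(c+\deg\rho_i),$$
that is, $\deg\rho_i\leq c/(k-1)$. Moreover $\theta\leq E+\rho_1+\rho_2$. Since $c<d/k$, we conclude that
\begin{equation}\label{eq:upper}
\deg(\rho_1+\rho_2)<\frac{2d}{k(k-1)},\qquad \deg\theta<\frac{(k+1)\,d}{k(k-1)}.
\end{equation}
On the other hand $\deg\dv(a)=-(k-1)d$. We distinguish three cases.
\begin{itemize}
\item If $k=2$, then \eqref{eq:k2} gives $\deg(\rho_1+\rho_2)\geq d$, while \eqref{eq:upper} gives $\deg(\rho_1+\rho_2)<d$.
\item If $k=3$, then \eqref{eq:k3} gives $\deg\theta\geq2d/3$, while \eqref{eq:upper} gives $\deg\theta<2d/3$.
\item If $k\geq4$, then \eqref{eq:k4} gives $2\deg\theta\geq(k-1)d-(k-2)(d-2)>d$, while \eqref{eq:upper} gives $2\deg\theta<5d/6$.
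\end{itemize}
Each case is contradictory. Therefore $v_1=v_2$.
\end{proof}

\section{The monodromy group of a projection}\label{sec:mono}

We now deduce Theorem \ref{thm:main}. The projection $\pi_P$ is the restriction to the hyperplane $s=0$ of the covering defined by $F(z,x)=s^d$. Theorem \ref{thm:rigid} shows that this hyperplane is transversal enough for Zariski's theorem to apply.

\begin{lem}\label{lem:transversal}
Let $X\subset\bP^4$ be smooth. In the space $\bP^4$ with coordinates $(x:s)$, let $\Delta$ be the reduced hypersurface on which $\ell\cdot\disc_z(F-s^d)$ vanishes, and let $\Pi=\{s=0\}$. Then $\Delta$ is smooth and transversal to $\Pi$ at the general point of every component of $\Delta\cap\Pi$.
\end{lem}

\begin{proof}
We work with affine cones. A point $(x,s)$ with $\ell(x)\neq0$ lies in $\Delta$ if and only if $s^d$ is a critical value of $f_x$. The components of $\Delta\cap\Pi$ are the branch components and, if $P\in X$, the hyperplane $\ell=0$.

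Let $\bar x$ be a general point of a branch component. For $x$ near $\bar x$, the critical values of $f_x$ close to $0$ are those of the vanishing critical branches at $\bar x$. By Theorem \ref{thm:rigid} they are all given by a single function $v(x)$. So $\Delta$ has the local equation $s^d=v(x)$, and we conclude by \eqref{eq:dv}.

Now let $P\in X$ and let $\bar x$ be a general point of $\{\ell=0\}$. We claim that $\Delta$ coincides with $\{\ell=0\}$ near $(\bar x,0)$. If not, there are points $(z_\nu,x_\nu)$ on which $F_z=0$ and $\ell\neq0$, such that $x_\nu\to\bar x$ and $F(z_\nu,x_\nu)\to0$.

If $(z_\nu)$ has a bounded subsequence, we obtain a point over $\bar x$ in the cone over some $R_h$, with $h$ involving $z$. This is impossible for general $\bar x$, since $\ell$ does not vanish identically on $R_h$. So $z_\nu\to\infty$.

Write $F=\ell G+G_0$, where $G$ is monic of degree $m$ in $z$ and $G_0=b(x)z^r+\cdots$, with $r<m$ and $b(\bar x)\neq0$. If $r=0$, the $z_\nu$ are roots of $G_z$ and stay bounded, so $r\geq1$. The equation $F_z=0$ then gives
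$$\ell(x_\nu)z_\nu^m=-\Big(\frac rm+o(1)\Big)\,b(\bar x)z_\nu^r .$$
Hence $F(z_\nu,x_\nu)=(1-r/m+o(1))\,b(\bar x)z_\nu^r$ tends to infinity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:hat} it is enough to show that \eqref{eq:incl} is an equality.

Suppose first that $X$ is a smooth threefold. The equation $F(z,x)=s^d$ defines an unramified covering of $\bP^4\smallsetminus\Delta$ of degree $m$. Its monodromy group is $\widehat M$ by Lemma \ref{lem:hat}, and its restriction to $\Pi\smallsetminus\Delta$ is $\pi_P$. By Lemma \ref{lem:transversal}, a general line $L\subset\Pi$ meets $\Delta$ transversally at smooth points. By Theorem \ref{thm:zariski}, the loops in $L\smallsetminus\Delta$ already generate $\widehat M$. Hence $M(\pi_P)=\widehat M$.

In general, let $X'$ be the section of $X$ by a general $\bP^4$ through $P$. This linear space misses $X^\sing$, and it is transversal to $X$ at $P$ if $P\in X$. So $X'$ is a smooth threefold by Bertini's theorem. Its polynomials at $P$ are the $f_x$ with $x$ in a general subspace $\bC^4\subset\bC^{n+1}$. For a general such $x$, the first case and Lemma \ref{lem:hat} give
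$$M(f_x)\cong M(\pi_P|_{X'})\leq M(\pi_P)\leq\widehat M\cong M(f_x).$$
So all the inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Theorem \ref{thm:main}, every $M(\pi_P)$ is the monodromy group of a polynomial. Conversely, let $f$ be a polynomial of degree $m$. After adding a constant we may assume that its roots are simple. Put $\tilde f=x_0^mf(z/x_0)$. The hypersurfaces
$$\tilde f+x_1^m+\dots+x_n^m=0\qquad\text{and}\qquad x_0\tilde f+x_1^{m+1}+\dots+x_n^{m+1}=0$$
are smooth, and $P$ lies on the second but not on the first. In both cases $f_x$ differs from $f$, for general $x$, by affine changes of coordinates in the source and in the target. Hence $M(\pi_P)\cong M(f)$.

The list of primitive groups is now Theorem \ref{thm:muller}. If $f=g\circ h$, then $M(f)$ maps onto $M(g)$, and the kernel is a subdirect product of normal subgroups of copies of $M(h)$. By induction, every composition factor of $M(f)$ is a composition factor of the primitive monodromy group of some polynomial. The last assertion follows from the list, since $\PSL_2(5)\cong A_5$, $\PSL_2(9)\cong A_6$, $\PSL_4(2)\cong A_8$ and $\PSL_3(2)\cong\PSL_2(7)$.
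\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equations}]
In cases (1), (2) and (3) the group $M(\pi_P)$ is respectively imprimitive, contained in a dihedral group, and contained in $A_d$. So $P$ is non--uniform. Conversely, assume that $P$ is non--uniform.

Suppose that $M(\pi_P)=\widehat M$ is imprimitive. Then $F=G\circ h$ for polynomials $G$ and $h$ over $\bC(x)$ of degree greater than $1$. We may take both monic, with $h(0)=0$. Thus $F=\prod_j(h-c_j)$, where the $c_j$ are the roots of $G$. The roots of $F$ are integral over $\bC[x]$ and homogeneous of degree one. Up to sign, the coefficients of $h-c_j$ are elementary symmetric functions of some of them. Hence the coefficients of $h$ and $G$ are forms in $x$, and we are in case (1). Here $\pi_P$ factors through the weighted hypersurface $\{G=0\}$.

Suppose that $M(\pi_P)$ is primitive. By Theorem \ref{thm:groups}, either $d$ is odd and $M(\pi_P)=A_d$, which gives (3), or $d\geq5$ is prime and $M(\pi_P)$ is cyclic or dihedral. In the latter case we add to $z$ a linear form in $x$ so that $F$ has no term in $z^{d-1}$. By Theorems \ref{thm:main} and \ref{thm:muller}, for general $x$ we have $f_x=T_d(z,b)+g$ for some numbers $b$ and $g$. The coefficient of $z^{d-2}$ is $-d\,b$, and the constant term is $g$. So $b$ and $g$ are forms in $x$ of degrees $2$ and $d$, and we are in case (2).
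\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linebundle}]
We may assume that $m=\deg\varphi\geq3$. The line bundle is $\cO(e)$ for some $e$, and $Y$ has an equation
$$G(u,x)=u^m+g_1(x)u^{m-1}+\dots+g_m(x),\qquad\deg g_j=je.$$
We have $e\geq1$ because $Y$ is irreducible and reduced. Let $g(x)$ be a general form of degree $e$ and put $F=G(z^e+g(x),x)$. The hypersurface $X=\{F=0\}$ is a cyclic covering of $Y$ branched along the divisor $u=g(x)$. This divisor is smooth by Bertini's theorem, so $X$ is smooth.

By the proof of Theorem \ref{thm:main}, the inclusion \eqref{eq:incl} is an equality for $F$. Consider the action on the values of $z^e+g(x)$. The group $M(\pi_P)$ acts on them as $M(\varphi)$. The group $\widehat M$ acts as the monodromy group of the polynomial $G(\,\cdot\,,x)$, for general $x$.
\end{proof}

We conclude by examining the assumption on the dimension. The first example shows that Theorem \ref{thm:main} fails for curves; compare with the study of plane quartics in \cite{MY}.

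\begin{exa}\label{ex:curve}
Let $p=x_0x_1$ and $r=x_0^3+x_1^3$, and consider
$$F=z^4+6pz^2+rz-3p^2 .$$
The discriminant of $F$ is $-27\,\delta^2$, where $\delta=64p^3+r^2$ has six distinct zeros. At each of them $F=(z-u)^3(z+3u)$ for some $u\neq0$. At the point $z=u$ we have $16u^2F_x=\delta_x\neq0$, so the curve is smooth. The group $M(\pi_P)$ is transitive and generated by $3$-cycles. Hence it is $A_4$, which contains no $4$-cycle. Cones over this curve give normal counterexamples in every dimension.
\end{exa}

The second example shows that dimension three is optimal in Theorem \ref{thm:rigid}.

\begin{exa}\label{ex:surface}
Let $n=2$ and $d\geq9$. Take general forms $p,r,\beta,\gamma$ in $x$ of degrees $2,4,d-4,d-2$, and a general form $U(z,x)$ of degree $d-8$. Put
$$G=z^2-p,\qquad F=\gamma G+\beta\,(G^2+r)+(G^2-r)^2U .$$
As $\beta,\gamma,U$ vary, the base locus of these surfaces is the smooth complete intersection curve $G=r=0$. Along it $dF=\gamma\,dG+\beta\,dr$ does not vanish. So $X$ is smooth by Bertini's theorem.

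Let $z_0(x)$ be a local solution of $G^2=r$, and put $g=\gamma+2\beta G(z_0,x)$. Then
$$F(\pm z_0,x)=G(z_0,x)\,g,\qquad F_z(\pm z_0,x)=\pm2z_0\,g .$$
So $z_0$ and $-z_0$ are double roots of $F$ along $g=0$. The two critical branches through them have critical values
$$v_\pm=G(z_0,x)\,g-\frac{2z_0^2\,g^2}{F_{zz}(\pm z_0,x)}+O(g^3).$$
Both vanish along $g=0$. They are different, because
$$F_{zz}(z_0,x)-F_{zz}(-z_0,x)=32\,z_0^2\,r\,\big(U(z_0,x)-U(-z_0,x)\big)$$
is not identically zero on $g=0$.
\end{exa}

\begin{rmk}
The only smooth hypersurfaces for which the statement of Theorem \ref{thm:main} remains undecided are the surfaces in $\bP^3$. Example \ref{ex:surface} shows that our method does not extend to them. We do not know whether there is a smooth surface for which $M(\pi_P)$ is strictly smaller than $M(f_x)$.
\end{rmk}

\end{document}
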